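# Amalgamation of Polish groups over compact subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slutsky proved that any two Polish groups embed in a Polish group in which they generate their free product. We prove the same for free products amalgamated over an arbitrary compact subgroup, and we extend prescribed left-invariant metrics and ultrametrics. The method also shows that the free product of any two Hausdorff groups amalgamated over a compact subgroup is Hausdorff. Conversely, the metric form of the theorem fails over every non-compact Polish group. We also answer Slutsky's question on the injectivity of the canonical map into his Polish free product.

## 1. Introduction

A *seminorm* on a group is a function $\ell\ge0$ with $\ell(1)=0$, $\ell(x^{-1})=\ell(x)$ and $\ell(xy)\le\ell(x)+\ell(y)$. It corresponds to the left-invariant pseudometric $\ell(x^{-1}y)$. It is a *norm* if it vanishes only at $1$, and it is *compatible* if it induces the given topology. The prefix *ultra* means that $+$ is replaced by $\max$. A Polish group is *non-Archimedean* if it has a compatible ultranorm. We assume no conjugation invariance.

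### Previous results

Slutsky [S1, Theorem 3.8] showed that Polish groups $G,H$ embed in a Polish group $T$ in which they generate $G*H$, with $T$ non-Archimedean if $G$ and $H$ are. For a common closed subgroup $A$, he extended metrics [S2] and ultrametrics [S1] to $G*_AH$, provided that they are two-sided invariant.

An older problem asks when the *free topology* on $G*_AH$ is Hausdorff. This is the finest group topology making the inclusions of $G$ and $H$ continuous. Apart from two-sided invariant cases, the main positive results for Hausdorff $G,H$ are these:

- $A$ trivial (Graev [G]);
- $A$ closed and central (Khan–Morris [KhM]);
- $A$ open (see [SZ]);
- $G,H$ are $k_\omega$-groups, and $A$ is compact (Katz–Morris [KaM]) or just closed (Nickolas; see the introduction of [SZ]).

A Polish $k_\omega$-group is locally compact. Some hypothesis is necessary, since Uspenskij's epimorphism with non-dense range [U3] gives a non-Hausdorff amalgam. Bergman's problem, in which all the groups including $T$ must be compact, is a different question; see [B] for recent progress.

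### New results

We allow any compact $A$ and put no further restriction on the factors.

**Theorem A.** *Let $A$ be a common compact subgroup of Hausdorff topological groups $G$ and $H$, and let $P=G*_AH$.*

1. *The free topology on $P$ is Hausdorff, and $G,H$ are closed topological subgroups of $P$.*
2. *Let $G,H$ be Polish, with compatible norms $\ell_G,\ell_H$ that agree on $A$. (Such norms always exist.) Then $P$ is a subgroup of a Polish group $T$ in which $G,H$ are closed topological subgroups. Moreover, $T$ has a continuous seminorm $\lambda$ that extends $\ell_G$ and $\ell_H$ and is a norm on $P$.*
3. *Let $G,H$ be non-Archimedean Polish, with compatible ultranorms that agree on $A$. (These also always exist.) Then $\lambda$ can be taken to be a compatible ultranorm on $T$.*

Slutsky's embedding theorem is the case $A=\{1\}$, without the prescribed norms. Corollary 4 below gives a version for HNN extensions.

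Compactness is exactly the right hypothesis in part 2.

**Theorem B.** *Let $A$ be any non-compact Polish group. There are Polish groups $G,H\supseteq A$, with compatible norms agreeing on $A$, with the following property. If $G\to T$ and $H\to T$ are continuous homomorphisms to a topological group that agree on $A$, then no continuous seminorm on $T$ pulls back to both norms.*

*Thus Theorem A(2) holds for all $G,H,\ell_G,\ell_H$ over a Polish group $A$ if and only if $A$ is compact.*

Call a Polish group $A$ an *amalgamation base* if any two Polish groups containing $A$ embed topologically in a Polish group by maps that agree on $A$.

**Theorem C.** *If $A$ is an amalgamation base, then for every identity neighbourhood $V\subseteq A$ there is a finite $F\subseteq A$ with $A=VFVF$. Consequently, a Polish group that is locally compact, or has a compatible two-sided invariant metric, is an amalgamation base if and only if it is compact.*

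We do not know whether there is a non-compact amalgamation base outside these two classes.

Slutsky also defines a Polish free product $G\,{}_{\phi_G}{*}_{\phi_H}H$, which depends on choices of metrics, scaled spaces and Lipschitz morphisms. He asks whether the canonical map $\iota$ from $G*H$ into it is injective. He proves this for specially chosen metrics and sufficiently large scales [S1, Corollary 3.9].

**Theorem D.** *The map $\iota$ is always injective, in both the metric and the ultrametric setting.*

Our constructions follow Graev's idea of minimising a cost over spellings of an element. The costs depend on conjugators, in the spirit of the scales of Ding and Gao [DG]. The main step is a surgery on planar diagrams of van Kampen type. The obstructions in Theorems B and C are variants of the Mautner phenomenon.

### Facts used

We use the basic theory of amalgams and their trees [Se]. We also use that continuous seminorms determine the topology of any topological group, and that the two-sided completion of a separable metrizable group is Polish. Isometry groups carry the topology of pointwise convergence. We need three further results.

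**(F1)** Compact groups are Dugundji spaces (see [U1]). That is, if a compact group $A$ is a subspace of a compact Hausdorff space $K$, there is a positive linear map $\Lambda:C(A)\to C(K)$ with $\Lambda1=1$ and $(\Lambda f)|_A=f$.

**(F2)** Every separable metric space $X$ embeds isometrically in the Urysohn space $\mathbb U$ so that isometries extend via a topological group embedding $\operatorname{Iso}(X)\to\operatorname{Iso}(\mathbb U)$. In particular, every Polish group embeds in $\operatorname{Iso}(\mathbb U)$ [U2]. Isometries between finite subsets of $\mathbb U$ extend to $\mathbb U$.

**(F3)** Every Polish group embeds in a Roelcke precompact Polish group $H$ [U4]. In such an $H$, every sequence has a *Roelcke Cauchy* subsequence $(z_n)$. This means that for each identity neighbourhood $W$, we have $z_k\in Wz_nW$ for all large $k,n$.

## 2. Extending seminorms from a compact subgroup

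For a continuous seminorm $p$ and a nonempty compact set $C$, put
$$[p]_C(v)=\max_{c\in C}p(cvc^{-1}).$$
This is again a continuous seminorm.

In Sections 2 and 3, the *ultrametric case* means that the groups have compatible ultranorms, all seminorms are ultra-seminorms, and all sums of seminorm values or prices are replaced by maxima. Only Lemma 1 needs a separate proof in that case.

**Lemma 1.** *Let $A$ be a compact subgroup of a Hausdorff group $G$. To each continuous seminorm $s$ on $A$ one can assign a continuous seminorm $\tilde s$ on $G$ so that the following holds. If $g_1\cdots g_n\in A$ and $s_1,\dots,s_n$ are continuous seminorms on $A$, then there are $a_i\in A$ with*
$$a_1\cdots a_n=g_1\cdots g_n,\qquad \sum_i s_i(a_i)\le\sum_i\tilde s_i(g_i).$$

*Proof.* Consider the algebra of bounded functions $f$ on $G$ such that $\sup_x|f(xg)-f(x)|\to0$ as $g\to1$. Let $K$ be the corresponding compactification of $G$, and take $\Lambda$ from (F1). Put
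$$L_s=\{f\in C(A): |f(ab)-f(a)|\le s(b)\text{ for all }a,b\in A\},$$
$$\tilde s(g)=\sup\{|\Lambda f(xg)-\Lambda f(x)|: f\in L_s,\ x\in G\}.$$
Since $\Lambda$ preserves constants, we may restrict to those $f$ with $f(1)=0$. They form a norm-compact set by the Arzelà–Ascoli theorem, and so do their images under $\Lambda$. Hence $\tilde s$ is a finite, continuous seminorm.

Let $x_j=g_1\cdots g_j$. For $b\in A$ put
$$f_j(b)=\min\Big\{\sum_{i\le j}s_i(a_i): a_i\in A,\ a_1\cdots a_j=b\Big\}.$$
Then $f_j\in L_{s_j}$, $f_1(1)=0$, and $f_j\le f_{j-1}$ for $j\geq 2$. So $\Lambda f_1(x_1)\le\tilde s_1(g_1)$, and positivity of $\Lambda$ gives
$$\Lambda f_j(x_j)\le\Lambda f_j(x_{j-1})+\tilde s_j(g_j)\le\Lambda f_{j-1}(x_{j-1})+\tilde s_j(g_j).$$
As $x_n\in A$, we get $f_n(x_n)=\Lambda f_n(x_n)\le\sum_i\tilde s_i(g_i)$.

In the ultrametric case, let $d$ be a compatible left-invariant ultrametric on $G$. Well-order $A$, and let $r(x)$ be the first point of $A$ nearest to $x$. If $d(x,y)<\max\{d(x,A),d(y,A)\}$, then $x$ and $y$ have the same distance to each point of $A$, so $r(x)=r(y)$. Otherwise the ultrametric inequality gives $d(r(x),r(y))\le d(x,y)$. So $r$ is a 1-Lipschitz retraction onto $A$. Take
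$$\tilde s(g)=\sup_x s\big(r(x)^{-1}r(xg)\big),\qquad a_i=r(x_{i-1})^{-1}r(x_i).\qquad\square$$

A *matched pair* is a pair of continuous seminorms $\ell_G$ on $G$ and $\ell_H$ on $H$ that agree on $A$.

**Lemma 2.** *In the setting of Theorem A, for any continuous seminorms $q_G,q_H$ on $G,H$ there is a matched pair with $\ell_G\ge q_G$ and $\ell_H\ge q_H$.*

*Proof.* Let $s$ be a continuous seminorm on $A$. The seminorm $q=[\tilde s]_A$ is invariant under conjugation by $A$, and $q\ge s$ on $A$ by Lemma 1 with $n=1$. Hence
$$g\mapsto\min_{a\in A}\big(s(a)+q(a^{-1}g)\big)$$
is a continuous seminorm on $G$ extending $s$. Now add an extension of $q_H|_A$ to $q_G$, and an extension of $q_G|_A$ to $q_H$. $\square$

This proves the two parenthetical assertions of Theorem A.

## 3. A Graev seminorm on the amalgam

Fix a matched pair and write $\ell$ for either member. For $z\in G\cup H$ put $\delta(z)=\min_{a\in A}\ell(za)$.

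**Proposition 3.** *There is a seminorm $N$ on $P$ with these properties.*

1. *$N$ extends $\ell_G$ and $\ell_H$.*
2. *For each $w\in P$, the map $v\mapsto N(wvw^{-1})$ is continuous on $G$ and on $H$.*
3. *If $m\ge2$ and $z_1,\dots,z_m$ are taken alternately from the two factors, then $N(z_1\cdots z_m)\ge\min_{j<m}\delta(z_j)$.*

### Definition of $N$

A *letter* is an element of $G$ with colour $G$, or an element of $H$ with colour $H$. An element of $A$ may thus carry either colour. Inversion preserves colour.

A *term* is a word
$$x_1\cdots x_k\,v\,x_k^{-1}\cdots x_1^{-1},\qquad k\ge0.$$
Its *centre* is $v$. Its *rank* is the number of colour changes in $x_1\cdots x_kv$.

A term with $k\ge1$ comes equipped with a *control* $C=(C_G,C_H)$. Here $C_G\subseteq G$ is a compact set containing $Ax_{i_1}Ax_{i_2}\cdots x_{i_j}A$ for every subsequence of the $G$-coloured letters among $x_1,\dots,x_k$. For the empty subsequence this means $A\subseteq C_G$. The same is required of $C_H\subseteq H$. Controls exist because $A$ is compact. A control remains a control if some of the $x_i$ are replaced by elements of $A$, of either colour.

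Define continuous seminorms $p^G_{C,r}$ on $G$ and $p^H_{C,r}$ on $H$ by
$$p^G_{C,0}=[\ell_G]_{C_G},\qquad p^G_{C,r+1}=\max\{p^G_{C,r},\,[\tilde s]_{C_G}\},\quad\text{where } s=[\,p^H_{C,r}|_A\,]_A,\tag{1}$$
and by the same formulas with $G$ and $H$ interchanged. These seminorms increase with $r$.

The *price* of a one-letter term $v$ is $\ell(v)$. A longer term with control $C$, rank $r$ and centre $v$ has price $p^G_{C,r}(v)$ or $p^H_{C,r}(v)$, according to the colour of $v$. Note that a term of rank $0$ evaluates to an element of one factor, and $\ell$ of this element is at most the price.

Let $N(t)$ be the infimum of the total prices of finite sequences of terms with product $t$. This is a seminorm, and $N\le\ell$ on $G\cup H$. Property 2 holds because, on each factor, $N(wvw^{-1})$ is bounded by one of the seminorms (1). Since $N(t)=N(t^{-1})$, properties 1 and 3 follow from the next claim.

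**Claim.** *Suppose that $\gamma_1\cdots\gamma_n z_1\cdots z_m=1$ in $P$, where the $\gamma_i$ are terms and the $z_j$ are letters of alternating colours. Then the total price of the terms is at least $\ell(z_1)$ if $m=1$, and at least $\min_{j<m}\delta(z_j)$ if $m\ge2$.*

### Proof of the Claim

Write the whole word as $y_1\cdots y_M$. By prepending a one-letter term $1$, we may assume that $y_1$ and $y_M$ have the same colour. Let $y_i$ label the segment $[i-1,i]$ of the horizontal axis of the plane. Call $i$ a *break* if $y_i$ and $y_{i+1}$ have different colours. The breaks cut $[0,M]$ into monochromatic *runs*.

We argue by induction on the number of breaks. If there are none, then $m=1$, the relation holds in one factor, and the Claim is the triangle inequality. So suppose that there are breaks.

**Step 1: the diagram.** Let $\pi_i=y_1\cdots y_i$. In the Bass–Serre tree of $P$, assign to $y_i$ the vertex $\pi_iG$ or $\pi_iH$, according to its colour. This vertex is constant along each run, and at a break $i$ it moves across the edge $\pi_iA$. We obtain a closed path in a tree.

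Cancelling backtracks in this path pairs off the breaks without crossings. Paired breaks $i<j$ satisfy $\pi_i^{-1}\pi_j\in A$. Join each such pair by a semicircle below the axis, called a *lower arc*.

The breaks interior to a term are symmetric about its centre. Join symmetric ones by concentric semicircles above the axis, called *upper arcs*. From every remaining break draw a vertical ray upwards.

Each break now meets one lower arc and one upper arc or ray. So we have drawn finitely many disjoint simple curves, each of which is closed or ends in two rays. The *inside* of such a curve is the complementary component not containing the points far below the axis. A run that is not spanned by a lower arc lies outside every curve. In particular, the first and last runs do.

Choose a curve $J$ whose inside $D$ is minimal under inclusion. Then $D$ meets no other curve. The colour of a run is determined by the parity of the number of curves having it inside. So all runs in $D$ have the same colour, say $G$.

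If $J$ has rays, then no other ray lies between them. In that case join them by a horizontal segment above all the arcs, and truncate $J$ and $D$ there. We regard this segment, together with the two truncated rays, as a single *top arc*.

The disc $D$ is cut by its runs into cells of four kinds:

- *Lower cells*, bounded by runs and lower arcs.
- *Caps*, bounded by the innermost upper arc of a term and a run $uvu^{-1}$. Here $v$ is the centre and $u$ is a possibly empty word. We call such a term *capped*. A term has at most one cap.
- *Strips*, bounded by two consecutive upper arcs of a term and two runs $u$ and $u^{-1}$.
- The *top cell*, present only if $J$ has a top arc.

The part of the word between the ends of a top arc consists of whole terms, possibly followed by one letter $z_j$ with $j<m$. A letter $z_j$ or a term of rank $0$ can lie in $D$ only in this part.

**Step 2: the boundary relation.** Orient the arcs of $J$ from left to right, and label them as follows.

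- A lower arc from $i$ to $j$ gets $\pi_i^{-1}\pi_j\in A$.
- The arc of a cap gets $\bar v=uvu^{-1}$.
- Every other upper arc gets $1$.
- The top arc gets the product $g$ of the letters bordering the top cell.

A term of positive rank contributes a word $uu^{-1}$ to this last product. So $g$ is the product of the rank-$0$ terms in $D$, followed by $z_j$ if that letter is present. If there is no top arc, put $g=1$.

The boundary word of each cell is trivial in $G$. Hence so is the boundary word of the disc $D$. Read clockwise, it gives
$$g\,a_0\bar v_1a_1\cdots\bar v_da_d=1,$$
where $a_i\in A$ and the $\bar v_i=u_iv_iu_i^{-1}$ are the labels of the caps. Put $a=a_0\cdots a_d$ and $b_i=(a_i\cdots a_d)^{-1}$. The relation becomes
$$g\,a\,e=1,\qquad e=\prod_{i=1}^d(b_iu_i)\,v_i\,(b_iu_i)^{-1}.\tag{2}$$
Let $C_i$ be the control and $r_i\ge1$ the rank of the $i$th capped term. Since $b_iu_i\in(C_i)_G$, the number $\ell(e)$ is at most the total price of the capped terms.

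Suppose that some $z_j$ lies in $D$. Then $g=g'z_j$, where $\ell(g')$ is at most the total price of the rank-$0$ terms in $D$. By (2),
$$\delta(z_j)\le\ell(z_ja)\le\ell(g')+\ell(e),$$
which proves the Claim. From now on assume that no $z_j$ lies in $D$.

**Step 3: new boundary labels in $A$.** We change the labels of the cap arcs and the top arc.

*Case I: there is a top arc.* Label it $a^{-1}$, and give each cap the label $v_i'=1$. By (2), $\ell(a^{-1})\le\ell(e)+\ell(g)$. So $\ell(a^{-1})$ is at most the total price of the capped terms and the rank-$0$ terms in $D$.

*Case II: there is no top arc.* Then $e\in A$. Apply Lemma 1 to the factorisation of $e$ in (2), with $s_i=[\,p^H_{C_i,r_i-1}|_A\,]_A$. By (1), we obtain $e_i\in A$ with
$$e_1\cdots e_d=e,\qquad \sum_i s_i(e_i)\le\sum_i p^G_{C_i,r_i}(v_i).$$
Give the $i$th cap the label $v_i'=b_i^{-1}e_ib_i$. Then
$$\sum_i p^H_{C_i,r_i-1}(v_i')\le\sum_i p^G_{C_i,r_i}(v_i).\tag{3}$$
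(If $d=0$, nothing is changed.)

In both cases all labels on $J$ now lie in $A$, and their product around $J$ is $1$. So there is a function $\alpha$ from the breaks on $J$ to $A$ such that each arc of $J$ from $i$ to $j$ has label $\alpha(i)^{-1}\alpha(j)$. The labels of the lower arcs have not changed.

**Step 4: rewriting the word.** We rewrite the runs in $D$ with letters from $A$, so that the run from $i$ to $j$ gets product $\alpha(i)^{-1}\alpha(j)$ and terms remain terms. Each run in $D$ borders exactly one cap, strip or top cell.

- In the $i$th cap, replace the letters of $u_i^{\pm1}$ by $1$, and replace the centre by $v_i'$.
- In a strip, both arcs have label $1$, so the products required of the two runs are mutually inverse. Replace the letters of $u$ by elements of $A$ with the required product, and change $u^{-1}$ symmetrically.
- In the top cell, let the top arc go from $i$ to $j$. Delete the terms of rank $0$. Each remaining term has an outermost upper arc, from $c$ to $c'$ say, with $\alpha(c)=\alpha(c')$. Replace its letters before $c$ by elements of $A$ with product $\alpha(i)^{-1}\alpha(c)$, and change its letters after $c'$ symmetrically. Finally, insert the one-letter term $\alpha(i)^{-1}\alpha(j)=a^{-1}$ at the right end.

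The new word still has product $1$. To see this, we check by induction on nesting that the subword spanned by each lower arc keeps its product. Consider the region of the lower half-plane immediately above the arc. If it lies outside $D$, its runs are unchanged. If it lies in $D$, the product telescopes, through $\alpha$, to the unchanged label of the arc. Runs spanned by no lower arc are unchanged as well.

Give all the new letters colour $H$. The breaks on $J$ disappear, and no new breaks appear. The first letter and the letters $z_j$ are unchanged. Controls remain controls, no rank increases, and the rank of each capped term drops.

The total price does not increase. Indeed, a term whose centre lies outside $D$ keeps its centre, so its price does not increase. In Case II, the other terms are covered by (3). In Case I, the other terms have been deleted or now have price $0$. Their old prices pay for the new term, because $\ell_H(a^{-1})=\ell_G(a^{-1})$.

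The induction hypothesis now applies. This proves the Claim and Proposition 3. $\square$

## 4. Proof of Theorem A

**Part 1.** Consider the seminorms $t\mapsto N(wtw^{-1})$, for all $w\in P$ and all matched pairs. This family is invariant under conjugation, so it defines a group topology on $P$. By Lemma 2 and Proposition 3(1),(2), this topology induces the original topologies on $G$ and $H$.

Let $t\notin G$. Write $t=z_1\cdots z_m$ alternately, with $m\ge2$, with $z_m\in G$ possibly trivial, and with $z_j\notin A$ for $j<m$. Since $A$ is closed, Lemma 2 gives a matched pair with $\delta(z_j)>0$ for all $j<m$. By Proposition 3(3),
$$\inf_{g\in G}N(tg)\ge\min_{j<m}\delta(z_j)>0.\tag{4}$$
So $G$ is closed, and likewise $H$. As $\{1\}$ is closed in $G$, the topology is Hausdorff. All these conclusions pass to the free topology, which is finer.

**Part 2.** Construct $N$ from the given norms. Now $\delta>0$ outside $A$, so $N$ is a norm by (4). Let $X$ be the completion of $P$ in the metric $d(x,y)=N(x^{-1}y)$. Left multiplication gives a faithful isometric action of $P$ on $X$. By Proposition 3(2), both $G$ and $H$ act continuously.

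Take countable dense subsets of $G$ and $H$. The closure in $X$ of the subgroup they generate is invariant under $G$ and $H$, so it contains $P$. Hence $X$ is separable, and $T=\operatorname{Iso}(X)$ is Polish.

The continuous seminorm $\lambda(f)=d(f(1),1)$ on $T$ extends $N$. Since it extends $\ell_G$ and $\ell_H$, the continuous inclusions of $G$ and $H$ in $T$ are topological embeddings. Their images are closed because they are Polish subgroups.

**Part 3.** Now $X$ is ultrametric. For a dense sequence $(x_n)$ in $X$,
$$\nu(f)=\sup_n\min\{2^{-n},d(fx_n,x_n)\}$$
is a compatible ultranorm on $T$. Put
$$\psi(r)=\min\big\{r,\ \inf\{\ell(x):x\in G\cup H,\ \nu(x)\ge r\}\big\},$$
with $\inf\emptyset=\infty$. The function $\psi$ is nondecreasing. It is positive for $r>0$, because $\ell$ and $\nu$ induce the same topology on each factor. So $\psi\circ\nu$ is a compatible ultranorm that is at most $\ell$ on $G\cup H$. Replace $\lambda$ by $\max\{\lambda,\psi\circ\nu\}$. $\square$

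**Corollary 4.** *Let $\phi:A\to B$ be a topological isomorphism between compact subgroups of a Polish group $G$. The HNN extension $\langle G,t\mid tat^{-1}=\phi(a)\rangle$ is a subgroup of a Polish group containing $G$ as a closed topological subgroup. That group can be taken non-Archimedean if $G$ is.*

*Proof.* Let $W=(A\times A)\rtimes\mathbb Z/2$, where the generator of $\mathbb Z/2$ flips the coordinates. Apply Theorem A twice. First amalgamate $G\times A$ with a copy of $W$ along $A\times A$. Then amalgamate the result with a second copy along $B\times A$, using $(a,a')\mapsto(\phi(a),a')$.

Let $\sigma_1,\sigma_2$ be the two flips. Then $t=\sigma_2\sigma_1$ conjugates $(a,1)$ to $(\phi(a),1)$. Take a Britton-reduced word involving $t$, and substitute $\sigma_2\sigma_1$ for $t$. A subword $\sigma_1g\sigma_1$ then occurs only with $g\in G\setminus A$, and a subword $\sigma_2g\sigma_2$ only with $g\in G\setminus B$. So the word is nontrivial, by the normal form theorem for a tree of groups. $\square$

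## 5. Non-compact subgroups

Theorems B and C rest on one construction. Let $A$ be a Polish group with a compatible left-invariant metric $\rho\le1$. Put $U=\{y:\rho(1,y)<1\}$, a symmetric set. By scaling and truncating a metric, we can make $U$ as small as we like.

**Lemma 5.** *Let $\varphi_i:A\to[0,1]$, for $i\ge1$, be 1-Lipschitz functions with $\varphi_i(1)=0$. There are a Polish group $Q\supseteq A$, elements $\beta_i\in Q$, and continuous seminorms $\ell_m$ on $Q$ extending $\rho(1,\cdot)$, with these properties.*

1. *Let $z_n\in A$. Suppose that, for each $x$ in a dense subset of $A$, we have $\varphi_i=1$ on $Uz_nx$ for all large $n$. Then $z_n^{-1}\beta_iz_n\to1$.*
2. *For each $m\geq 1$,*
$$\ell_m(\beta_1\cdots\beta_m)\ge\inf\Big(L+2m\max_{i\le m}(1-R_i)\Big).$$
*The infimum is over all loops $1=x_0,x_1,\dots,x_k=1$ in $A$, where $L=\sum_j\rho(x_{j-1},x_j)$ and $R_i=\max_j\varphi_i(x_j)$.*

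*Proof.* For $\theta\in\mathbb R/2\mathbb Z$, let $|\theta|\le1$ be its distance to $0$. The group $A$ acts on functions $f:A\times\mathbb N\to\mathbb R/2\mathbb Z$ by $(a\cdot f)(y,i)=f(a^{-1}y,i)$. Put $\beta_i(y,i)=1-\rho(1,y)$, and $\beta_i(y,j)=0$ for $j\ne i$. Let $E$ be the group generated by all translates of the $\beta_i$. Topologise $E$ by the seminorms
$$|f|_x=\sup_{y,i}|f(y,i)|\,\big(1-\varphi_i(y^{-1}x)\big),\qquad x\in A.$$
They satisfy
$$|f(x,i)|\le|f|_x,\qquad \big||f|_x-|f|_{x'}\big|\le\rho(x,x'),\qquad |a\cdot f|_x=|f|_{a^{-1}x}.$$

By the first two relations, $E$ is Hausdorff and any dense set of points $x$ defines its topology. So $E$ is metrizable. Each orbit map $a\mapsto a\cdot f$ is continuous even in the supremum norm, so $E$ is separable. The action is jointly continuous, because
$$|a'\cdot f'-a\cdot f|_x\le|f'-f|_{a^{-1}x}+\rho(a'^{-1}x,a^{-1}x)+|a'\cdot f-a\cdot f|_x.$$
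Let $Q$ be the two-sided completion of $E\rtimes A$.

For property 1, note that $|z_n^{-1}\cdot\beta_i|_x=|\beta_i|_{z_nx}$. This is $0$ when $\varphi_i=1$ on $Uz_nx$.

For property 2, define $\ell_m$ on $E\rtimes A$ as the infimum of
$$\sum_j\big(\rho(1,a_j)+2m|f_j|_1\big)$$
over all factorisations $a_1f_1\cdots a_kf_k$ with $a_j\in A$ and $f_j\in E$. This is a continuous seminorm, so it extends to $Q$. Projection onto $A$ shows that it extends $\rho(1,\cdot)$.

Given a factorisation of $\beta_1\cdots\beta_m$, the points $x_j=a_1\cdots a_j$ form a loop, and $\sum_jx_j\cdot f_j=\beta_1+\dots+\beta_m$ in $E$. Evaluating at $(1,i)$, for $i\le m$, gives
$$\sum_j|f_j|_1=\sum_j|x_j\cdot f_j|_{x_j}\ge(1-R_i)\sum_j|(x_j\cdot f_j)(1,i)|\ge1-R_i.\qquad\square$$

### Proof of Theorem B

A non-compact Polish group is not precompact. So we can choose $\rho$ such that finitely many right translates of $U^2$ never cover $A$. Let $(x_j)$ be dense in $A$, and choose $z_n$ with $z_nx_j\notin U^2$ for all $j\le n$.

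Apply Lemma 5 with every $\varphi_i$ equal to $\rho(1,\cdot)$. Then $z_n^{-1}\beta_1z_n\to1$. Every loop has $L\ge2R_1$, so $\ell_1(\beta_1)\ge2$.

The group $W=(A\times A)\rtimes\mathbb Z/2$ acts isometrically on two disjoint copies of $(A,\rho)$, with all distances between the copies equal to $1/2$. Let $\ell_W$ be the displacement of the point $1$ of the first copy. Identify $A$ with $A\times\{1\}$, and let $\sigma$ be the flip. Then $\ell_W$ extends $\rho(1,\cdot)$, vanishes on $\sigma A\sigma$, and satisfies $\ell_W(\sigma)=1/2$.

Let $G$ and $H$ be two copies of $Q\times W$, each containing $A$ diagonally. Fix a compatible norm $\nu\le1/5$ on $Q\times W$, and put
$$\ell_G(q,w)=\ell_1(q)+\nu(q,w),\qquad \ell_H(q,w)=\ell_W(w)+\nu(q,w).$$
These norms are compatible and agree on $A$. Let $g=(\beta_1,1)\in G$ and $h=(1,\sigma)\in H$. Then $v_n=z_n^{-1}gz_n\to1$, and
$$\ell_G(g)\ge2,\qquad \ell_H(h)\le\tfrac7{10},\qquad \ell_H(h^{-1}ah)\le\tfrac15\quad(a\in A).$$

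Suppose that a continuous seminorm $\lambda$ on $T$ pulls back to both norms. Since $g=z_nv_nz_n^{-1}$, we have in $T$
$$\lambda(h^{-1}gh)\le\tfrac25+\lambda(h^{-1}v_nh)\longrightarrow\tfrac25 .$$
Therefore $2\le\lambda(g)\le2\cdot\frac7{10}+\frac25=\frac95$, a contradiction. $\square$

### Proof of Theorem C

Suppose that $A\ne VFVF$ for every finite $F$. We construct Polish groups $G,H\supseteq A$ that cannot be amalgamated.

Choose $\rho$ with $U^2\subseteq V$. Let $F_n\ni1$ be increasing finite symmetric sets with dense union. Choose $z_n$ recursively so that the sets $Uz_nF_nU$ are pairwise disjoint and miss $1$. This is possible because $z_n$ only has to avoid
$$U^2F_n\cup\bigcup_{k<n}U^2z_kF_kU^2F_n,$$
which lies in a set $VFVF$.

**The group $H$.** Embed $A$ in a group $H$ as in (F3). After passing to a subsequence of the pairs $(z_n,F_n)$, we may assume that $(z_n)$ is Roelcke Cauchy in $H$.

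**The group $G$.** Partition $\mathbb N$ into infinite sets $I_1,I_2,\dots$. Put
$$B_i=\bigcup_{n\in I_i}Uz_nF_n,\qquad\varphi_i(x)=1-\rho(x,B_i).$$
The sets $\{\varphi_i>0\}=B_iU$ are disjoint and miss $1$. Apply Lemma 5. Then $z_n^{-1}\beta_iz_n\to1$ along $n\in I_i$.

Disjointness gives $\sum_i|\varphi_i(x)-\varphi_i(x')|\le2\rho(x,x')$. So every loop has $L\ge\sum_iR_i$. Hence
$$\ell_m(\beta_1\cdots\beta_m)\ge m,\qquad\text{while }\ell_m\le1\text{ on }A.\tag{5}$$

Let $(y_j)$ be dense in $\mathbb U$. For $m\ge1$, let $X_m$ be the metric quotient of $Q$ for the seminorm $\ell_m/m$. Give $X_m\times\mathbb U$ the sum metric, and let $Q$ act on the first coordinate. By (F2), we can embed this space in $\mathbb U$, extend the action, and then move the points $(1,y_j)$, $j\le m$, to the points $y_j$. This gives a continuous homomorphism $\eta_m:Q\to\operatorname{Iso}(\mathbb U)$ with
$$d(\eta_m(q)y_j,y_j)=\ell_m(q)/m\qquad(j\le m).$$
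Let $\eta_0:Q\to\operatorname{Iso}(\mathbb U)$ be a topological embedding, and let $\eta_m$ be trivial for $m<0$.

Put $G=\operatorname{Iso}(\mathbb U)^{\mathbb Z}\rtimes\mathbb Z$, where the generator $\tau$ of $\mathbb Z$ satisfies $\tau^{-1}(g_j)_j\,\tau=(g_{j+1})_j$. Embed $Q$ in $G$ by $(\eta_m)_{m\in\mathbb Z}$. By (5), as $m\to\infty$:

- $\tau^{-m}a\tau^m\to1$ uniformly in $a\in A$;
- $c_m=\tau^{-m}\beta_1\cdots\beta_m\tau^m$ does not tend to $1$, since its zeroth coordinate moves $y_1$ by at least $1$.

**There is no amalgam.** Suppose that $G$ and $H$ map continuously to a topological group $T$ by homomorphisms agreeing on $A$. Let $\lambda$ be a continuous seminorm on $T$. Since $(z_n)$ is Roelcke Cauchy in $H$, the limit
$$\Phi(t)=\lim_n\lambda(tz_n)$$
exists for each $t\in T$. Write $t\beta_iz_n=tz_n(z_n^{-1}\beta_iz_n)$ and take the limit along $I_i$. This gives $\Phi(t\beta_i)=\Phi(t)$ for all $t$ and $i$. Consequently
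$$\lambda(\beta_1\cdots\beta_m)\le\Phi(\beta_1\cdots\beta_m)+\Phi(1)=2\Phi(1)\le2\sup_A\lambda.$$
Apply this inequality to the seminorm $t\mapsto\lambda(\tau^{-m}t\tau^m)$. We get
$$\lambda(c_m)\le2\sup_{a\in A}\lambda(\tau^{-m}a\tau^m)\longrightarrow0.$$
So $c_m\to1$ in $T$, and $G\to T$ is not a topological embedding. This proves the first assertion.

Now let $A$ be an amalgamation base. If $A$ is locally compact, take $V$ compact; then $A=VFVF$ is compact. If $A$ has a compatible two-sided invariant metric, then $VFVF=V^2F^2$ for arbitrarily small $V$. So $A$ is precompact, and hence compact. Conversely, compact Polish groups are amalgamation bases by Theorem A. $\square$

## 6. Proof of Theorem D

Let $G,H$ be Polish groups with arbitrary compatible norms, both written $\ell$. In the ultrametric setting, read maxima for sums throughout. For a letter $x$, the canonical scale of [S1] is
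$$S(x,r)=\max\big\{r,\ \sup\{\ell(x^{-1}vx):\ell(v)\le r\}\big\},$$
where $v$ ranges over the factor of $x$. It is nondecreasing in $r$ and tends to $0$ with $r$. Also $S(x,r)\ge r=S(1,r)$.

Define *expressions* and their costs recursively.

- A letter $v$ is an expression of cost $\ell(v)$.
- A concatenation of expressions is an expression, and the costs add.
- If $w$ is an expression of cost $r$ and $x$ is a letter, then $x^{-1}wx$ is an expression of cost $S(x,r)$. The two new letters are called *partners*.

For $t\in G*H$, let $N'(t)$ be the infimum of the costs of expressions with value $t$.

**Lemma 6.** *$N'$ is a norm that extends both given norms and defines a group topology on $G*H$.*

*Proof.* Clearly $N'$ is a seminorm that is at most $\ell$ on each factor. If $N'(t)<r$, then $N'(x^{-1}tx)\le S(x,r)$. So $N'$ defines a group topology. It remains to show that an expression whose value has reduced form $z_1\cdots z_m$, with $m\ge1$, costs at least $\min_j\ell(z_j)$.

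Reduce the expression by repeatedly merging adjacent letters of one colour and deleting trivial letters. This divides its positions into monochromatic blocks. Each block is either deleted or survives as one $z_j$. Between consecutive positions of a block lie only whole deleted blocks.

We can therefore connect each block below the axis, and join the surviving blocks to $m$ points on a horizontal line under the whole picture, all without crossings. Join partners by disjoint arcs above the axis. Every connected component of this drawing is monochromatic.

By planarity, the components induce a noncrossing partition of $\{1,\dots,m\}$. Such a partition has a class that is an interval. Since the colours of the $z_j$ alternate, this class is a singleton $\{j\}$.

Replace every letter outside the corresponding component by $1$. Partners are replaced together, so the result is an expression of no greater cost. It lies in a single factor, and the same reduction shows that its value is $z_j$. By the definition of $S$, such an expression costs at least $\ell(z_j)$. $\square$

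Let $T$ be the two-sided completion of $(G*H,N')$. It is a Polish group containing $G$ and $H$.

We now recall the construction in [S1, Sections 1.3 and 3]. It starts with scaled spaces $\mathbf X,\mathbf Y$, glued at their base point $e$. Their union has a metric $d$, an isometric formal inversion, and a scale $\Gamma$. The surjective Lipschitz morphisms $\phi_G:\mathbf X\to G$ and $\phi_H:\mathbf Y\to H$, both written $\phi$, are 1-Lipschitz and preserve the identity and inverses. They also satisfy $S(\phi(x),r)\le\Gamma(x,r)$.

The Graev norm of an element of the free group $F(\mathbf X\cup\mathbf Y)$ is the infimum of the costs of its spellings, computed by three rules. A letter $x$ costs $d(x,e)$. Costs add under concatenation. If $u$ is a possibly empty word of cost $r$, then $xuy$, with $x$ matched to $y$, costs
$$d(x,y^{-1})+\min\{\Gamma(x^{-1},r),\Gamma(y,r)\}.$$
The Polish free product is a quotient of the completion $\overline F(\mathbf X\cup\mathbf Y)$. One divides by the closed normal subgroup generated by the kernels of $\overline F(\mathbf X)\to G$ and $\overline F(\mathbf Y)\to H$.

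We claim that the induced homomorphism $\phi:F(\mathbf X\cup\mathbf Y)\to(G*H,N')$ is 1-Lipschitz. First,
$$N'(\phi(xy))\le d(x,y^{-1})$$
for all letters $x,y$. If they lie in the same space, this is the Lipschitz condition. Otherwise it follows from $d(x,y^{-1})=d(x,e)+d(y,e)$. Next,
$$xuy=(xy)(y^{-1}uy)=(xux^{-1})(xy).$$
The bound on $\phi(xy)$ is attained by an expression of one or two letters. So, by induction, every spelling yields an expression for its image of no greater cost. This proves the claim.

Hence $\phi$ extends to a continuous homomorphism $\overline F(\mathbf X\cup\mathbf Y)\to T$. By density, it agrees on $\overline F(\mathbf X)$ and $\overline F(\mathbf Y)$ with the given maps onto $G$ and $H$. It therefore kills both kernels and factors through the Polish free product. The composite of $\iota$ with the resulting map is the inclusion $G*H\subseteq T$. So $\iota$ is injective. $\square$
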